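\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\bA}{\mathbf{A}} \newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}} \newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}} \newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}} \newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}} \newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}} \newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}} \newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}} \newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}} \newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bPhi}{\bm{\Phi}} \newcommand{\bTheta}{\bm{\Theta}}
\newcommand{\bSigma}{\bm{\Sigma}} \newcommand{\bDelta}{\bm{\Delta}}
\newcommand{\hh}{^{\mathsf{H}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
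\newcommand{\Lmin}{\underline{L}} \newcommand{\Lmax}{\overline{L}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Short Proof of the High-SNR Capacity Formula for Large-MIMO Block-Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang, Durisi, and Riegler determined, up to a term that vanishes at high signal-to-noise ratio (SNR), the noncoherent capacity of the Rayleigh block-fading channel with coherence time $T$, $N$ receive antennas, and $M\le\min\{N,\lfloor T/2\rfloor\}$ transmit antennas. We give a short proof of their theorem that treats all admissible $T$, $M$, and $N$ at once. For the upper bound, we reveal the row space of the fading matrix to the receiver, which leaves an output matrix of full rank even without noise. For the lower bound, we condition on $M$ columns of the noise and recover the resulting loss from the lower semicontinuity of mutual information. The proof uses no singular-value densities, no Itzykson--Zuber integral, and no escape-to-infinity argument. It also shows that Beta-variate space-time modulation (BSTM) is asymptotically optimal and that unitary space-time modulation (USTM) is not when $T<M+N$.
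\end{abstract}

\section{Introduction}

A receiver that does not know the fading must spend part of each coherence interval learning it, explicitly or implicitly. The noncoherent capacity measures this cost. For multiple-input multiple-output (MIMO) links, the standard model is the Rayleigh block-fading channel of Marzetta and Hochwald~\cite{MH99}, with $M$ transmit antennas, $N$ receive antennas, and fading that is redrawn every $T$ symbols. When $M\le\min\{N,\lfloor T/2\rfloor\}$, its capacity at SNR $\rho$ satisfies
\begin{equation}\label{eq:intro}
C(\rho)=M\Bigl(1-\frac MT\Bigr)\log\rho+c+o(1),\qquad \rho\to\infty .
\end{equation}
Zheng and Tse~\cite{ZT02} found the constant $c$ for $T\ge M+N$, where USTM~\cite{HM00} is asymptotically optimal. Yang, Durisi, and Riegler~\cite{YDR13} found it in the remaining \emph{large-MIMO} case $T<M+N$, and introduced BSTM to achieve it.

The proof in~\cite{YDR13} works with the singular values of the channel output. Its upper bound combines duality with the escape-to-infinity property of optimal inputs~\cite{LM03}. Its lower bound computes the output probability density function (pdf) from the Itzykson--Zuber integral, proves pointwise convergence of the pdf of the rescaled singular values, and then proves convergence of their entropy and of several logarithmic moments. Later work has extended the first term of~\eqref{eq:intro} to generic fading~\cite{NYG20} and has studied finite blocklengths for $T\ge M+N$~\cite{QK25}. We know of no other proof of~\eqref{eq:intro} for general $M$ in the large-MIMO case.

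\paragraph*{Contributions}
We prove the theorem of~\cite{YDR13} in full, from the Wishart density and general properties of relative entropy. The difficulty in the problem is that the noiseless output is a $T\times N$ matrix of rank at most $M$, so it has no pdf when $N>M$. Three devices remove the need to analyze the output pdf or the optimal input.
\begin{enumerate}
\item Revealing the row space of the fading matrix reduces the output to a $T\times M$ matrix. This costs nothing asymptotically, and an auxiliary pdf for the reduced output can be written down directly.
\item Lowering one exponent of the auxiliary pdf slightly penalizes inputs that are close to singular. This replaces escape to infinity.
\item Given the first $M$ columns of the noise, the output entropy has an explicit lower bound. The entropy lost by conditioning is a mutual information, which we only need to bound from below. Semicontinuity does this with no integrability estimates.
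\end{enumerate}

Several ingredients come from earlier work. The theorem, BSTM, and the idea of using its noiseless output law as the auxiliary distribution are due to~\cite{YDR13}, and~\eqref{eq:logdet} below adapts a determinant estimate from that paper. Describing a low-rank matrix by a subspace and a square matrix is the viewpoint of~\cite{ZT02}. Duality with an adjustable shape parameter goes back to~\cite{LM03}. A perturbed exponent and Jensen's inequality over the noise also appear in the pre-log bound of~\cite{NYG20}. Inequality~\eqref{eq:cond} is a version of the worst-additive-noise lemma~\cite{Ih78,DC01}, and the mutual information between noise and output is used to study entropy in~\cite{Ri11}. The random-matrix facts in Section~\ref{sec:input} are known~\cite{FBKSZ12,Co05,YDR13}; we include their short proofs.

\paragraph*{Notation}
Matrices are set in boldface, $\bA\hh$ is the conjugate transpose of $\bA$, and $\|\bA\|$ is its Frobenius norm. A matrix is \emph{standard Gaussian} if its entries are independent and $\mathcal{CN}(0,1)$-distributed. A random matrix $\bA$ is \emph{isotropic} if $\bU\bA$ has the law of $\bA$ for every deterministic unitary $\bU$. A \emph{Haar isometry} is an isotropic matrix with orthonormal columns. We write $h(\cdot)$ for differential entropy and $D(\bA\|\bB)$ for the relative entropy between the laws of $\bA$ and $\bB$. Logarithms are natural. With $\psi$ the digamma function, we put
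\[
\Gamma_M(\alpha)=\pi^{M(M-1)/2}\prod_{i=1}^M\Gamma(\alpha-i+1),\qquad
\psi_M(\alpha)=\frac{d}{d\alpha}\log\Gamma_M(\alpha)=\sum_{i=1}^M\psi(\alpha-i+1).
\]

\section{System Model and Known Results}

\subsection{System Model}
Throughout, $1\le M\le\min\{N,\lfloor T/2\rfloor\}$. Over one coherence interval, the input $\bX\in\mathbb C^{T\times M}$ produces the output $\sqrt{\rho/M}\,\bX\bH+\bW$. The fading $\bH\in\mathbb C^{M\times N}$ and the noise $\bW\in\mathbb C^{T\times N}$ are standard Gaussian, and $\bX$, $\bH$, $\bW$ are independent. Rescaling the output does not affect mutual information, so we work with
\begin{equation}\label{eq:channel}
\bY=\bX\bH+\eps\bW,\qquad \eps=\sqrt{M/\rho}.
\end{equation}
The capacity is
\[
C(\rho)=\frac1T\sup\bigl\{I(\bX;\bY):\ \E\|\bX\|^2\le TM\bigr\}.
\]
As in~\cite{YDR13}, let $\Lmin=\min\{N,T-M\}$ and $\Lmax=\max\{N,T-M\}$. Note that $\Lmin\ge M$.

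\subsection{Standard Facts}\label{sec:facts}
Besides the chain rule, data processing, and the nonnegativity of relative entropy~\cite{CT06}, we use the following facts.

\emph{Semicontinuity}~\cite{Po75}, \cite[Lem.~1.4.3]{DE97}. Relative entropy between probability measures on a Euclidean space is jointly lower semicontinuous under weak convergence. In particular, if $(\bA_n,\bB_n)\to(\bA,\bB)$ in distribution, then $\liminf_n I(\bA_n;\bB_n)\ge I(\bA;\bB)$.

\emph{Wishart density}~\cite{Go63,Ja64}. For real $\alpha>M-1$, the function
\[
\mathsf w_\alpha(\bB)=\det(\bB)^{\alpha-M}e^{-\tr\bB}/\Gamma_M(\alpha)
\]
is a pdf on the $M\times M$ positive-definite matrices. If $\bG$ is $n\times M$ standard Gaussian with $n\ge M$, then $\bG\hh\bG$ has pdf $\mathsf w_n$. Under $\mathsf w_\alpha$ we have $\E\tr\bB=M\alpha$, and $\E\det(\bB)^t=\Gamma_M(\alpha+t)/\Gamma_M(\alpha)$ for $t$ near zero. Hence $\log\det\bB$ is integrable, with mean $\psi_M(\alpha)$.

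\emph{Isotropic matrices.} The law of an isotropic $n\times M$ matrix $\bA$, $n\ge M$, is determined by the law of $\bA\hh\bA$. Indeed, multiplying $\bA$ by an independent Haar unitary matrix shows that it is distributed as $\bPhi(\bA\hh\bA)^{1/2}$, with $\bPhi$ an independent Haar isometry.

Multiplying the $n\times M$ standard Gaussian pdf by $\mathsf w_\alpha(\bA\hh\bA)/\mathsf w_n(\bA\hh\bA)$ gives
\begin{equation}\label{eq:f}
\mathsf f_{n,\alpha}(\bA)=\frac{\Gamma_M(n)}{\pi^{nM}\Gamma_M(\alpha)}\det(\bA\hh\bA)^{\alpha-n}e^{-\|\bA\|^2}.
\end{equation}
By the last two facts, this is the pdf of every isotropic $n\times M$ matrix for which $\bA\hh\bA$ has pdf $\mathsf w_\alpha$.

\section{Capacity in the High-SNR Regime}

\subsection{Asymptotic Characterization of Capacity}
For $\alpha>M-1$, define $c(\alpha)$ by
\begin{equation}\label{eq:calpha}
T\,c(\alpha)=\log\frac{\Gamma_M(M)\Gamma_M(\alpha)}{\Gamma_M(N)\Gamma_M(T)}+M(T-M)\log\frac TM+M\alpha\log\frac N\alpha+(T+N-M-\alpha)\bigl(\psi_M(N)-M\bigr).
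\end{equation}

\begin{thm}[Yang, Durisi, and Riegler~\cite{YDR13}]\label{thm:main}
If $M\le\min\{N,\lfloor T/2\rfloor\}$, then~\eqref{eq:intro} holds with
\[
c=c(\Lmin)=\frac1T\log\frac{\Gamma_M(M)\Gamma_M(\Lmin)}{\Gamma_M(N)\Gamma_M(T)}+M\Bigl(1-\frac MT\Bigr)\log\frac TM+\frac{M\Lmin}{T}\log\frac N{\Lmin}+\frac{\Lmax}{T}\bigl(\E\log\det(\bH\bH\hh)-M\bigr).
\]
BSTM achieves $C(\rho)$ up to $o(1)$.
\end{thm}
\begin{IEEEproof}
See Section~\ref{sec:proof}.
\end{IEEEproof}

The two expressions for $c$ agree because $\Lmin+\Lmax=T+N-M$ and
\[
\E\log\det(\bH\bH\hh)=\psi_M(N)=-M\gamma+\sum_{i=1}^M\sum_{k=1}^{N-i}\frac1k,
\]
where $\gamma$ is Euler's constant.

\subsection{Rates Achievable with USTM}
USTM is the input $\bX=\sqrt T\,\bPhi$, with $\bPhi$ a $T\times M$ Haar isometry. The proof of Theorem~\ref{thm:main} also yields the comparison made in~\cite{YDR13}.

\begin{cor}\label{cor:ustm}
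The rate $I(\bX;\bY)/T$ of USTM is $M(1-M/T)\log\rho+c(N)+o(1)$. If $T<M+N$, then $c(N)<c$.
\end{cor}
\begin{IEEEproof}
See Section~\ref{sec:ustm}.
\end{IEEEproof}

\subsection{The Capacity-Achieving Input Distribution at High SNR}\label{sec:input}

\subsubsection{A factorization of the fading matrix}
Write $\bH=[\bH_1\ \bH_2]$ with $\bH_1$ of size $M\times M$, and set
\[
\bF=\bH_1^{-1}\bH_2,\qquad \bP=(\bI_M+\bF\bF\hh)^{1/2},\qquad \bK=\bH_1\bP .
\]
Then $\bH=\bK\cdot\bP^{-1}[\bI_M\ \bF]$, and the second factor has orthonormal rows. Thus $\bF$ specifies the row space of $\bH$, and
\begin{equation}\label{eq:KK}
\bK\bK\hh=\bH\bH\hh,\qquad \E[\bK\bK\hh]=N\bI_M .
\end{equation}
The mean $\lambda=\E\log\det(\bI_M+\bF\bF\hh)=\psi_M(N)-\psi_M(M)$ is finite. If $N=M$, then $\bF$ is empty, $\bK=\bH$, and we read $h(\bF)$ as zero.

\begin{lem}\label{lem:K}
The matrices $\bK$ and $\bF$ are independent, and $\bK$ has pdf $\mathsf f_{M,N}$. Moreover,
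\begin{align}
h(\bK)&=\log\frac{\pi^{M^2}\Gamma_M(N)}{\Gamma_M(M)}-(N-M)\psi_M(N)+MN,\label{eq:hK}\\
h(\bK)+h(\bF)&=MN\log(\pi e)-(N-M)\psi_M(N)+N\lambda.\label{eq:hKF}
\end{align}
\end{lem}
\begin{IEEEproof}
For fixed $\bH_1$, the map $\bF\mapsto\bH_2=\bH_1\bF$ has Jacobian $|\det\bH_1|^{2(N-M)}$. For fixed $\bF$, the map $\bK\mapsto\bH_1=\bK\bP^{-1}$ has Jacobian $(\det\bP)^{-2M}$. Since $\|\bH\|=\|\bK\|$, the joint pdf of $(\bK,\bF)$ is
\[
\pi^{-MN}e^{-\|\bK\|^2}\det(\bK\hh\bK)^{N-M}\det(\bI_M+\bF\bF\hh)^{-N}.
\]
It factorizes, and the factor that depends on $\bK$ is proportional to $\mathsf f_{M,N}$. Averaging the negative logarithms of $\mathsf f_{M,N}$ and of the joint pdf gives~\eqref{eq:hK} and~\eqref{eq:hKF}.
\end{IEEEproof}

The law of $\bK$ is the induced Ginibre ensemble of~\cite{FBKSZ12}.

\subsubsection{The optimal input distribution}
Fix an integer $\ell$ with $M\le\ell\le N$. Let $\bPhi\in\mathbb C^{T\times M}$ and $\bV\in\mathbb C^{N\times M}$ be independent Haar isometries, and let $\bTheta$ consist of the first $\ell$ rows of $\bV$. Define the input
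\begin{equation}\label{eq:Xl}
\bX_\ell=\sqrt{TN/\ell}\;\bPhi\,(\bTheta\hh\bTheta)^{1/2}.
\end{equation}
Then $\bX_N$ is USTM, and $\bX_{\Lmin}$ is BSTM up to an immaterial rotation.

To see the latter, let $\ell<N$ and realize $\bV$ as $\bG\bC^{-1}$, where $\bG$ is standard Gaussian and $\bG\hh\bG=\bC\hh\bC$ is its Cholesky factorization. If $\bG_1$ denotes the first $\ell$ rows of $\bG$, then $\bTheta\hh\bTheta=(\bC\hh)^{-1}\bG_1\hh\bG_1\bC^{-1}$. By definition, this matrix has the complex matrix-variate Beta distribution with parameters $\ell$ and $N-\ell$ (cf.~\cite{Co05}). Diagonalize it as $\bU\bD^2\bU\hh$. Then $\bX_\ell\bU=\sqrt{TN/\ell}\,(\bPhi\bU)\bD$, where $\bPhi\bU$ is a Haar isometry independent of $\bD$. For $\ell=\Lmin$, this is BSTM as defined in~\cite{YDR13}. The inputs $\bX_\ell\bU$ and $\bX_\ell$ have the same rate, because the conditional law of $\bY$ depends on $\bX$ only through $\bX\bX\hh$.

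For $\alpha>M-1$, let $\mathsf r_\alpha$ be the pdf of $\sqrt{TN/\alpha}\,\bA$, where $\bA$ has pdf $\mathsf f_{T,\alpha}$. By~\eqref{eq:f},
\begin{equation}\label{eq:r}
-\log\mathsf r_\alpha(\bZ)=b_\alpha+(T-\alpha)\log\det(\bZ\hh\bZ)+\frac{\alpha}{TN}\|\bZ\|^2,\qquad
b_\alpha=\log\frac{\pi^{TM}\Gamma_M(\alpha)}{\Gamma_M(T)}+M\alpha\log\frac{TN}{\alpha}.
\end{equation}

\begin{lem}\label{lem:bstm}
The matrix $\bX_\ell\bK$ has pdf $\mathsf r_\ell$. Furthermore, $\E\|\bX_\ell\|^2=TM$ and $\log\det(\bX_\ell\hh\bX_\ell)$ is integrable.
\end{lem}
\begin{IEEEproof}
The matrix $\bV\bK$ is isotropic, and its Gram matrix $\bK\hh\bK$ has pdf $\mathsf w_N$. It is therefore standard Gaussian, and so is its submatrix $\bTheta\bK$. Hence $\bK\hh\bTheta\hh\bTheta\bK$ has pdf $\mathsf w_\ell$. This is the Gram matrix of the isotropic matrix $\sqrt{\ell/(TN)}\,\bX_\ell\bK$, which proves the first claim. By~\eqref{eq:KK}, $N\E\|\bX_\ell\|^2=\E\|\bX_\ell\bK\|^2=TNM$. Finally, $\log\det(\bX_\ell\hh\bX_\ell)$ is the difference of the log-determinants of the Gram matrices of $\bX_\ell\bK$ and $\bK$, and both are integrable.
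\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put
\[
\nu=M(T-M)\log(\pi e\eps^2),\qquad R_\alpha=M(T-M)\log\rho+T\,c(\alpha).
\]
We must show that $T\,C(\rho)=R_{\Lmin}+o(1)$. Both bounds end with the identity
\begin{equation}\label{eq:book}
b_\alpha+M\alpha+(T-\alpha)\psi_M(N)+(T-M-\alpha)M\log T-h(\bK)-\nu=R_\alpha ,
\end{equation}
which follows by substituting~\eqref{eq:hK}, \eqref{eq:r}, and $\eps^2=M/\rho$.

\subsection{Upper Bound}
Let $\bX$ be any input with $\E\|\bX\|^2\le TM$. Define
\[
\bSigma=\bX\hh\bX+(M/N)\eps^2\bI_M,
\]
and let $s\ge(M/N)\eps^2$ be the smallest eigenvalue of $\bSigma$.

\subsubsection{Revealing the row space}
Complete the rows of $\bP^{-1}[\bI_M\ \bF]$ to an $N\times N$ unitary matrix $\bU$ that depends only on $\bF$. Then $\bH\bU\hh=[\bK\ \mathbf 0]$, so
\[
\bY\bU\hh=[\bZ\ \ \eps\bW'],\qquad \bZ=\bX\bK+\eps\widetilde\bW ,
\]
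where $[\widetilde\bW\ \bW']=\bW\bU\hh$ is standard Gaussian. By Lemma~\ref{lem:K}, the matrices $\bX$, $\bK$, $\bF$, $\widetilde\bW$, $\bW'$ are independent. Therefore
\begin{equation}\label{eq:genie}
I(\bX;\bY)\le I(\bX;\bY,\bF)=I(\bX;\bZ)=h(\bZ)-h(\bZ\,|\,\bX).
\end{equation}

\subsubsection{The conditional entropy}
Fix the value of $\bX$. Let $\bK_0$ be an independent $M\times M$ matrix with independent $\mathcal{CN}(0,N/M)$ entries, and put $\bZ_0=\bX\bK_0+\eps\widetilde\bW$. The logarithm of the pdf of $\bZ_0$ is an affine function of $\bZ_0\bZ_0\hh$, and $\E[\bZ\bZ\hh]=\E[\bZ_0\bZ_0\hh]$ by~\eqref{eq:KK}. The same holds for $\bK$ and $\bK_0$. By data processing,
\[
h(\bZ_0)-h(\bZ)=D(\bZ\|\bZ_0)\le D(\bK\|\bK_0)=h(\bK_0)-h(\bK).
\]
The Gaussian entropies satisfy
\[
h(\bZ_0)-h(\bK_0)=M\log\det\Bigl(\pi e\bigl(\eps^2\bI_T+\tfrac NM\bX\bX\hh\bigr)\Bigr)-M^2\log\frac{\pi eN}{M}=M\log\det\bSigma+\nu .
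\]
Averaging over $\bX$ gives
\begin{equation}\label{eq:cond}
h(\bZ\,|\,\bX)\ge h(\bK)+M\,\E\log\det\bSigma+\nu .
\end{equation}

\subsubsection{The output entropy}
Fix $\alpha\in(M-1,\Lmin)$, so that $\beta=T-M-\alpha>0$. We have $h(\bZ)\le-\E\log\mathsf r_\alpha(\bZ)$ and $\E\|\bZ\|^2\le TM(N+\eps^2)$. Hence
\begin{equation}\label{eq:dual}
h(\bZ)\le b_\alpha+M\alpha+(T-\alpha)\,\E\log\det(\bZ\hh\bZ)+O(\eps^2).
\end{equation}
Here and below, $O(\eps^2)$ is uniform in the input distribution. Since $\log\det$ is concave and increasing, and $\E[\widetilde\bW\hh\widetilde\bW]=T\bI_M$,
\begin{align}
\E\bigl[\log\det(\bZ\hh\bZ)\,\big|\,\bX,\bK\bigr]
&\le\log\det(\bK\hh\bSigma\bK+T\eps^2\bI_M)\notag\\
&=\log\det\bSigma+\log\det(\bK\bK\hh+T\eps^2\bSigma^{-1})\notag\\
&\le\log\det\bSigma+\log\det\bigl(\bH\bH\hh+(T\eps^2/s)\bI_M\bigr).\label{eq:logdet}
\end{align}
For $t>0$, define
\[
\eta(t)=\E\log\det(\bH\bH\hh+Tt\,\bI_M)-\psi_M(N).
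\]
This function is finite and increasing, and $\eta(t)\downarrow0$ as $t\downarrow0$ by monotone convergence. Combining \eqref{eq:genie}--\eqref{eq:logdet}, we obtain
\begin{equation}\label{eq:ub1}
I(\bX;\bY)\le b_\alpha+M\alpha+(T-\alpha)\bigl(\psi_M(N)+\E\,\eta(\eps^2/s)\bigr)+\beta\,\E\log\det\bSigma-h(\bK)-\nu+O(\eps^2).
\end{equation}

\subsubsection{Nearly singular inputs}
Let $g(u)=u-1-\log u\ge0$. Summing $\log(Tu)=\log T+u-1-g(u)$ over the eigenvalues $u$ of $\bSigma/T$, and keeping only one of the terms $g(u)$, gives
\[
\log\det\bSigma\le M\log T+\frac{\tr\bSigma}{T}-M-g(s/T).
\]
By the power constraint, $\E\tr\bSigma\le TM+O(\eps^2)$. So~\eqref{eq:ub1} and~\eqref{eq:book} yield
\begin{equation}\label{eq:ub2}
I(\bX;\bY)\le R_\alpha+\E\bigl[T\eta(\eps^2/s)-\beta g(s/T)\bigr]+O(\eps^2).
\end{equation}
Since $g(u)\to\infty$ as $u\to0$, there is an $s_0>0$, depending only on $\alpha$, $T$, $M$, and $N$, such that $\beta g(s/T)\ge T\eta(N/M)$ for all $s\le s_0$. Recall that $\eps^2/s\le N/M$. The bracket in~\eqref{eq:ub2} is thus at most $0$ when $s\le s_0$, and at most $T\eta(\eps^2/s_0)$ when $s>s_0$. Taking the supremum over inputs,
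\[
T\,C(\rho)\le R_\alpha+T\eta(\eps^2/s_0)+O(\eps^2)=R_\alpha+o(1).
\]
This holds for every $\alpha\in(M-1,\Lmin)$. The difference $R_\alpha-R_{\Lmin}=T(c(\alpha)-c(\Lmin))$ does not depend on $\rho$ and vanishes as $\alpha\uparrow\Lmin$. Hence $T\,C(\rho)\le R_{\Lmin}+o(1)$.

\subsection{Lower Bound}

\subsubsection{Preliminary result}
The next lemma is a lower bound in terms of the same reduced signal $\bX\bK$.

\begin{lem}\label{lem:lb}
Let the law of $\bX$ be independent of $\rho$. Assume that $\E\|\bX\|^2$, $\E|\log\det(\bX\hh\bX)|$, and $h(\bX\bK)$ are finite, and put $m=\E\log\det(\bX\hh\bX)$. Then
\[
I(\bX;\bY)\ge h(\bX\bK)-h(\bK)-Mm-\nu+o(1),\qquad\rho\to\infty .
\]
\end{lem}
\begin{IEEEproof}
Given $\bX$, the columns of $\bY$ are independent Gaussian vectors with covariance $\bX\bX\hh+\eps^2\bI_T$. By monotone convergence, $\E\log\det(\bX\hh\bX+\eps^2\bI_M)\to m$. Hence
\begin{equation}\label{eq:hYX}
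h(\bY\,|\,\bX)=Nm+MN\log(\pi e)+N(T-M)\log(\pi e\eps^2)+o(1).
\end{equation}
Split $\bY=[\bY_1\ \bY_2]$ and $\bW=[\bW_1\ \bW_2]$ after the $M$th column. With $\bS=\bX\bH_1=\bX\bK\bP^{-1}$,
\[
\bY_1=\bS+\eps\bW_1,\qquad \bY_2=\bS\bF+\eps\bW_2 .
\]
The matrix $\bS$ has rank $M$ almost surely. Write $\bS=\bQ_1\bA$, where $\bA$ is $M\times M$ and $[\bQ_1\ \bQ_2]$ is a unitary matrix that depends only on $\bS$. We bound the two terms of
\begin{equation}\label{eq:split}
h(\bY)=h(\bY\,|\,\bW_1)+I(\bW_1;\bY)
\end{equation}
separately.

\emph{First term.} Since $\bX\bK$ is independent of $\bF$, we have
\begin{equation}\label{eq:S}
h(\bS\,|\,\bF)=h(\bX\bK)-T\lambda,\qquad \E\log\det(\bS\hh\bS)=m+\psi_M(N)-\lambda .
\end{equation}
In particular, $h(\bS)$ is finite, because $h(\bS)\ge h(\bS\,|\,\bF)$ and $\E\|\bS\|^2<\infty$. Given $\bS$, a unitary rotation splits $\bY_2$ into the independent blocks $\bA\bF+\eps\bQ_1\hh\bW_2$ and $\eps\bQ_2\hh\bW_2$. Removing the noise from the first block cannot increase its entropy, so
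\begin{align}
h(\bY\,|\,\bW_1)&=h(\bS)+h(\bY_2\,|\,\bS)\notag\\
&\ge h(\bS)+h(\bF\,|\,\bS)+(N-M)\bigl[\E\log\det(\bS\hh\bS)+(T-M)\log(\pi e\eps^2)\bigr]\notag\\
&=h(\bX\bK)-h(\bK)+MN\log(\pi e)+(N-M)\bigl[m+(T-M)\log(\pi e\eps^2)\bigr]-(T-M)\lambda .\label{eq:first}
\end{align}
The last line uses $h(\bS)+h(\bF\,|\,\bS)=h(\bF)+h(\bS\,|\,\bF)$, \eqref{eq:S}, and~\eqref{eq:hKF}.

\emph{Second term.} We claim that
\begin{equation}\label{eq:second}
\liminf_{\eps\to0}I(\bW_1;\bY)\ge(T-M)\lambda .
\end{equation}
This is trivial if $N=M$, so let $N>M$. Put $\bDelta=\bW_2-\bW_1\bF$, so that $\bY_2=\bY_1\bF+\eps\bDelta$. With $\bY_1^+=(\bY_1\hh\bY_1)^{-1}\bY_1\hh$, consider the following function of $\bY$:
\begin{align*}
\xi_\eps&=\bigl(\bY_1,\ \bY_1^+\bY_2,\ \eps^{-1}(\bI_T-\bY_1\bY_1^+)\bY_2\bigr)\\
&=\bigl(\bY_1,\ \bF+\eps\bY_1^+\bDelta,\ (\bI_T-\bY_1\bY_1^+)\bDelta\bigr).
\end{align*}
Since $\bS$ has full rank, $\xi_\eps$ converges almost surely to $\xi_0=(\bS,\bF,\bQ_2\bQ_2\hh\bDelta)$. Data processing, semicontinuity, and the independence of $\bW_1$ and $(\bS,\bF)$ give
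\[
\liminf_{\eps\to0}I(\bW_1;\bY)\ge\liminf_{\eps\to0}I(\bW_1;\xi_\eps)\ge I(\bW_1;\xi_0)=I(\bW_1;\bQ_2\hh\bDelta\,|\,\bS,\bF).
\]
Given $(\bS,\bF)$, the $T-M$ rows of $\bQ_2\hh\bDelta$ are independent and Gaussian with covariance $\bI_{N-M}+\bF\hh\bF$. If $\bW_1$ is also given, the covariance is $\bI_{N-M}$. The last mutual information is therefore $(T-M)\,\E\log\det(\bI_{N-M}+\bF\hh\bF)=(T-M)\lambda$, which proves~\eqref{eq:second}.

When~\eqref{eq:first} and~\eqref{eq:second} are inserted in~\eqref{eq:split}, the terms in $\lambda$ cancel. Subtracting~\eqref{eq:hYX} proves the lemma.
\end{IEEEproof}

\subsubsection{Evaluation for BSTM}
Let $\ell\in\{\Lmin,N\}$ and $\bX=\bX_\ell$. By Lemma~\ref{lem:bstm}, this input meets the power constraint and the hypotheses of Lemma~\ref{lem:lb}, and~\eqref{eq:r} gives
\[
h(\bX\bK)=b_\ell+M\ell+(T-\ell)\bigl(m+\psi_M(N)\bigr).
\]
Either $\ell=T-M$, or $\ell=N$ and $\bX\hh\bX=T\bI_M$. In both cases, $(T-M-\ell)m=(T-M-\ell)M\log T$. Hence, by~\eqref{eq:book},
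\begin{equation}\label{eq:value}
h(\bX\bK)-h(\bK)-Mm-\nu=R_\ell .
\end{equation}
For $\ell=\Lmin$, Lemma~\ref{lem:lb} now shows that BSTM achieves $I(\bX;\bY)\ge R_{\Lmin}+o(1)$. This matches the upper bound and proves Theorem~\ref{thm:main}.\hfill\IEEEQED

\subsection{Proof of Corollary~\ref{cor:ustm}}\label{sec:ustm}
Let $\bX=\bX_N$. Lemma~\ref{lem:lb} and~\eqref{eq:value} give $I(\bX;\bY)\ge R_N+o(1)$. Conversely, \eqref{eq:genie} and~\eqref{eq:cond} give
\[
I(\bX;\bY)\le h(\bZ)-h(\bK)-Mm-\nu .
\]
Write $h(\bZ)=TM\log\pi+\E\|\bZ\|^2-D(\bZ\|\widetilde\bW)$. Since $\bZ\to\bX\bK$ in mean square, semicontinuity implies $\limsup_{\eps\to0}h(\bZ)\le h(\bX\bK)$. So $I(\bX;\bY)\le R_N+o(1)$ by~\eqref{eq:value}.

Differentiating~\eqref{eq:calpha} yields $T\,c'(\alpha)=u(\alpha)-u(N)$, where $u(\alpha)=\psi_M(\alpha)-M\log\alpha$. The function $u$ is strictly increasing, because $\psi'(x)>1/x$ for $x>0$. Thus $c(\alpha)$ is strictly decreasing on $(M-1,N]$, and $c(N)<c(\Lmin)$ whenever $\Lmin=T-M<N$.\hfill\IEEEQED

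\section{Conclusions}
Up to a vanishing term, the capacity of the Rayleigh block-fading channel does not change when the receiver is told the row space of the fading matrix. The problem then becomes an entropy maximization for the $T\times M$ matrix $\bX\bK$. This also explains the two regimes in the theorem of~\cite{YDR13}. Each $\alpha\in(M-1,\Lmin)$ gives an upper bound with constant $c(\alpha)$, and this constant decreases until $\alpha=N$. The sign of $\beta$ limits the argument to $\alpha\le T-M$. When $N\le T-M$, the value $\alpha=N$ is reached and USTM is optimal. Otherwise the best value is $\alpha=T-M$, and BSTM attains it.

\end{document}
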